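\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[square]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}

\title{\textbf{Adaptive Noisy Clustering: an Elementary Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The adaptive excess risk bound of Chichignoud and Loustau for $k$-means with noisy observations is revisited. We prove it from Plancherel's identity, Bernstein's inequality and a union bound, without Talagrand's inequality, chaining, peeling or a fixed point equation. The key fact is that a difference of two $k$-means losses is piecewise affine along every line. This makes the variance smaller than in earlier bounds by one power of the bandwidth. As a by-product, the ERC (Empirical Risk Comparison) rule works with any positive constant in its threshold.

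The original statement needs one correction. It allows several optimal codebooks that are not relabellings of one another, and we show by an example that it is false in that generality. We prove it for ERC when the optimal codebook is unique up to relabelling. The same proof gives the bound for an arbitrary set of optimal codebooks once one term is added to the ERC test.
\end{abstract}

{\small\paragraph{Keywords:} Adaptivity, Bernstein's inequality, deconvolution, fast rates, $k$-means, Lepski's method.}

\section{Introduction}

\paragraph{Motivation.}
A kernel procedure performs well only if its bandwidth matches the unknown smoothness of the target. The principle of \citet{Lepski} is to keep the largest bandwidth whose estimator agrees with all those built on smaller ones. For a minimizer of an empirical criterion, agreement can be measured by the criterion itself, as \citet{PS} do for local likelihoods. \citet{CL}, hereafter CL, developed this idea into the ERC rule for clustering from contaminated data. Their main result (CL, Theorem~2) bounds the expected excess risk of the selected codebook by a multiple of $(\log n/n)^{s/(s+\bar\beta)}$. Here $s$ is the smoothness of the density and $\bar\beta$ measures the ill-posedness. Our purpose is to give a short proof of this bound.

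\paragraph{Noisy data.}
For direct observations, \citet{AGG} obtained the rate $\log n/n$ for $k$-means, and \citet{Levrard} removed the logarithm by localization. Localization was carried over to noisy data by \citet{L12,L13} and by CL. The proof in CL applies Bousquet's form of Talagrand's inequality to a weighted empirical process, bounds its mean by peeling and chaining, and solves a fixed point equation. Later, \citet{CL15} avoided localization by controlling the gradient of the empirical risk uniformly. Their result covers anisotropic densities, loses no logarithm and does not require the margin constant to be known. However, it concerns another selection rule, assumes positive definite Hessians, and still rests on Talagrand's inequality.

We go back to the classical route to $\log n/n$ rates, in the spirit of \citet{AGG}: Bernstein's inequality on a single net. What we bound in this way is a finite-difference analogue of the gradient process of \citet{CL15}. On its own, this route would not recover the theorem of CL. The union bound puts a factor $kd$ in front of $\log n$, whereas the ERC threshold has no such factor. The missing ingredient is that the variance of the increments is of order at most $\lambda^{1-2\bar\beta}$, rather than $\lambda^{-2\bar\beta}$, where $\lambda$ is the bandwidth. The extra factor $\lambda$ absorbs every constant. A gain of this kind is well known in the deconvolution of distribution functions and quantiles (\citet{HL}, \citet{DRT}). To our knowledge it has not been used for $k$-means.

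\paragraph{Outlines.}
Section~\ref{sec:model} fixes the notation. Section~\ref{sec:fast} lists the assumptions and treats a deterministic bandwidth. Section~\ref{sec:erc} states the adaptive bound for ERC when the optimal codebook is unique up to relabelling. CL assume only that there are finitely many optimal codebooks. Section~\ref{sec:several} shows that their statement is false under that assumption, and repairs the rule. After the conclusion in Section~\ref{sec:conclusion}, Section~\ref{sec:proofs} gives the complete proofs of all the upper bounds. The Appendix contains only the counterexample, on which nothing else depends.

\section{Noisy Clustering}\label{sec:model}

\subsection{The problem}
We observe $Z_i=X_i+\epsilon_i$, $i=1,\dots,n$, where all the variables $X_i,\epsilon_i$ are independent. The $X_i$ have an unknown density $f$ supported in the closed unit ball $\cB$ of $\R^d$, and the $\epsilon_i$ have a known density $\eta$. A codebook is an element $\bc=(c_1,\dots,c_k)$ of $\cC:=\cB^k\subset\R^{dk}$. Its loss, risk and excess risk are
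\[
\gamma(\bc,x):=\min_{j\le k}\|x-c_j\|^2,\qquad R(\bc):=\int\gamma(\bc,x)f(x)\,dx,\qquad \cE(\bc):=R(\bc)-\min_{\cC}R,
\]
where $\|\cdot\|$ is the Euclidean norm. Note that $0\le\cE\le4$. The minimizers of $R$ are called \emph{oracles}. We write $\cM$ for the set of oracles and $\bc^*(\bc)$ for an oracle nearest to $\bc$. For a function $G$ on $\cC$, we put $G(\bc,\bc'):=G(\bc)-G(\bc')$.

\subsection{The noisy $k$-means minimization}
Let $\cF[g](t):=\int e^{i\langle t,x\rangle}g(x)\,dx$. Given a real kernel $\cK$ and a bandwidth $\lambda>0$, define $\cK_\lambda$ and $\hat f_\lambda$ by
\[
\cF[\cK_\lambda](t)=\frac{\cF[\cK](\lambda t)}{\cF[\eta](-t)},\qquad \hat f_\lambda(x):=\frac1n\sum_{i=1}^n\cK_\lambda(Z_i-x).
\]
(CL take $\cF[\eta]$ positive, hence even, so the sign in the denominator is immaterial there.) Fourier inversion gives
\begin{equation}\label{eq:mean}
\E\hat f_\lambda(x)=\int\cK(u)f(x+\lambda u)\,du.
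\end{equation}
The empirical risk and its mean are
\[
R_n^\lambda(\bc):=\int_\cB\gamma(\bc,x)\hat f_\lambda(x)\,dx,\qquad R^\lambda(\bc):=\E R_n^\lambda(\bc).
\]
The noisy $k$-means estimator $\hat\bc_\lambda$ is any measurable minimizer of $R_n^\lambda$ over $\cC$.

\section{Fast rates for noisy clustering}\label{sec:fast}

\subsection{Main assumptions}
The following four assumptions, taken from CL, are in force throughout. As there, $\lfloor s\rfloor$ is the largest integer strictly smaller than $s>0$.

\medskip\noindent\textbf{Smoothness.} The density $f$ belongs to the H\"older class $\Sigma_d(s,L)$. That is, its partial derivatives of order at most $\lfloor s\rfloor$ have sup-norms summing to at most $L$, and those of order $\lfloor s\rfloor$ satisfy $|\partial^pf(x)-\partial^pf(y)|\le L\sum_v|x_v-y_v|^{s-\lfloor s\rfloor}$.

\medskip\noindent\textbf{Kernel.} The transform $\cF[\cK]$ is supported in a cube $[-S,S]^d$, and $\cK$ has order $\lfloor s\rfloor$ in the usual sense:
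\[
\int(1+\|u\|^s)|\cK(u)|\,du<\infty,\qquad\int\cK=1,\qquad\int u^p\cK(u)\,du=0\quad(1\le|p|\le\lfloor s\rfloor).
\]
(CL display only the moments along the axes, but the Taylor expansion behind their Proposition~1 uses these conditions.)

\medskip\noindent\textbf{Noise Assumption NA$(\rho,\beta)$.} We have $\eta_\infty:=\|\eta\|_\infty<\infty$ and, for some $\rho>0$ and $\beta\in(1/2,\infty)^d$,
\[
|\cF[\eta](t)|\ge\rho\prod_{v=1}^d\Big(\frac{1+t_v^2}{2}\Big)^{-\beta_v/2},\qquad t\in\R^d.
\]
We set $\bar\beta:=\sum_v\beta_v$, so that $\bar\beta>d/2$.

\medskip\noindent\textbf{Margin Assumption MA$(\kappa)$.} For all $\bc\in\cC$, $\ \|\bc-\bc^*(\bc)\|^2\le\kappa\,\cE(\bc)$.

\medskip
The letter $C$ denotes positive constants that may change from line to line. They depend only on $d,k,s,L,\cK,\rho,\beta,\eta_\infty,\kappa$ and, when a selection rule is involved, on its parameters $A$ and $a$. ``For $n$ large'' means beyond an integer that depends only on these quantities and on the parameter $s^+$ of Section~\ref{sec:erc}. In particular, nothing depends on $|\cM|$.

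\subsection{A first excess risk bound}
Let $\lambda_{\min}:=(\log n/\sqrt n)^{1/\bar\beta}$.

\begin{theorem}\label{th:fixed}
For $n$ large and every $\lambda\in[\lambda_{\min},1]$,
\[
\E\,\cE(\hat\bc_\lambda)\le C\Big(\lambda^{2s}+\lambda^{1-2\bar\beta}\,\frac{\log n}{n}\Big).
\]
In particular, $\bar\lambda=n^{-1/(2s+2\bar\beta)}$ gives $\E\,\cE(\hat\bc_{\bar\lambda})\le Cn^{-s/(s+\bar\beta)}$.
\end{theorem}

The last assertion is Theorem~1 of CL. At $\bar\lambda$, the second term is smaller than the first by the factor $\bar\lambda\log n$. Taking $\lambda=n^{-b}$ with $b$ slightly above $1/(2s+2\bar\beta)$ therefore improves the rate by a power of $n$. So, contrary to a conjecture in CL, the rate $n^{-s/(s+\bar\beta)}$ is not minimax under these assumptions.

\section{Bandwidth Selection}\label{sec:erc}

Fix $s^+>0$, $a\in(0,1)$ and $A>0$. With $\lambda_{\max}:=(\log n)^{-1/(2s^++2\bar\beta)}$, define the grid and the threshold
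\[
\Lambda_a:=\{\lambda_{\max}a^j:\ j=0,1,\dots\}\cap[\lambda_{\min},\lambda_{\max}],\qquad \delta_\lambda:=A\,\frac{\lambda^{-2\bar\beta}\log n}{n}.
\]
The ERC rule selects
\begin{equation}\label{eq:erc}
\hat\lambda:=\max\big\{\lambda\in\Lambda_a:\ R_n^{\lambda'}(\hat\bc_\lambda,\hat\bc_{\lambda'})\le3\delta_{\lambda'}\ \text{ for all }\lambda'\in\Lambda_a,\ \lambda'\le\lambda\big\}.
\end{equation}
The rule of CL is the case $A=2^{10}\sqrt2\,\mathrm{vol}(\cB)\|\cK\|_1^2\kappa\eta_\infty\rho^{-2}$.

\begin{theorem}\label{th:erc}
Let $0<s<s^+$, and suppose that the oracle is unique up to a relabelling of its centres. Then, for every $A>0$ and for $n$ large,
\[
\E\,\cE(\hat\bc_{\hat\lambda})\le C\Big(\frac{\log n}{n}\Big)^{s/(s+\bar\beta)}.
\]
\end{theorem}

CL also allow $s=0$, where the bound is trivial since $\cE\le4$. Because $A$ is arbitrary, ERC can be run without knowing $\kappa$, a question raised in the conclusion of CL. The choice of $A$ affects only $C$ and how large $n$ must be.

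\section{ERC with several oracles}\label{sec:several}

Theorem~2 of CL is stated for any finite $\cM$. Its proof, however, applies the margin inequality to two different codebooks with one and the same oracle, although \textbf{MA}$(\kappa)$ provides it only for the nearest one. This is harmless when all oracles are relabellings of one another, since they then have the same loss function. Otherwise their empirical risks differ by random amounts that can far exceed $\delta_\lambda$, and ERC may reject good bandwidths. The underlying instability of $k$-means under ties is well known (\citet{BPS}). Here it invalidates the statement itself.

\begin{theorem}\label{th:counter}
Let $d=1$, $k=2$ and $\eta(x)=e^{-|x|}/2$, so that \textbf{NA}$(1/2,2)$ holds. Let $\cF[\cK]$ be even, $C^\infty$, supported in $[-1,1]$ and equal to $1$ near $0$. There is a $C^\infty$ density $f$ supported in $[-1,1]$, with two oracles up to relabelling and satisfying \textbf{MA}$(\kappa)$ for some $\kappa$, such that for all $A,a,s^+$
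\[
\liminf_{n\to\infty}\ n^{3/4}(\log n)^8\ \E\,\cE(\hat\bc_{\hat\lambda})>0.
\]
\end{theorem}

This example meets all the hypotheses of CL with $s=8<s^+$, for which the announced rate is $(\log n/n)^{4/5}$. Hence the uniqueness assumption cannot be dropped from Theorem~\ref{th:erc}.

The remedy is to tolerate a larger gap between distant codebooks. Define
\begin{equation}\label{eq:erc2}
\tilde\lambda:=\max\big\{\lambda\in\Lambda_a:\ R_n^{\lambda'}(\hat\bc_\lambda,\bc)\le3\delta_{\lambda'}+\sqrt{\delta_{\lambda'}}\,\|\hat\bc_\lambda-\bc\|\ \text{ for all }\bc\in\cC,\ \lambda'\in\Lambda_a,\ \lambda'\le\lambda\big\}.
\end{equation}
Since $\hat\bc_{\lambda'}$ minimizes $R_n^{\lambda'}$, deleting the square root term gives back exactly \eqref{eq:erc}. In both rules the smallest element of $\Lambda_a$ passes the test, so the maximum exists.

\begin{theorem}\label{th:general}
Let $0<s<s^+$. With no assumption on $\cM$, for every $A>0$ and for $n$ large,
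\[
\E\,\cE(\hat\bc_{\tilde\lambda})\le C\Big(\frac{\log n}{n}\Big)^{s/(s+\bar\beta)}.
\]
\end{theorem}

\section{Conclusion}\label{sec:conclusion}
Both the non-adaptive and the adaptive bound follow from one elementary inequality on the increments of $R_n^\lambda-R$. The same inequality shows that the threshold need not involve the margin constant, and it indicates how to treat several oracles. We have not determined the minimax rate of noisy clustering, and our results say nothing about the calibration of $A$ for moderate sample sizes.

\section{Proofs}\label{sec:proofs}

The only probabilistic tool is Bernstein's inequality \citep[Theorem~2.10]{BLM}. If $Y_1,\dots,Y_n$ are i.i.d.\ with $\E Y_1^2\le\sigma^2$ and $|Y_1|\le b$, then for every $x>0$
\begin{equation}\label{eq:bernstein}
\bP\Big(\Big|\frac1n\sum_{i=1}^nY_i-\E Y_1\Big|>\sigma\sqrt{\frac{2x}{n}}+\frac{bx}{n}\Big)\le2e^{-x}.
\end{equation}

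\subsection{Basic Results}
For $\bc,\bc'\in\cC$, set
\[
m:=\big(\gamma(\bc,\cdot)-\gamma(\bc',\cdot)\big)\ind_\cB,\qquad g:=\cK_\lambda*m,\qquad\text{so that}\quad R_n^\lambda(\bc,\bc')=\frac1n\sum_{i=1}^ng(Z_i).
\]
For $x\in\cB$ we have $\big|\|x-c_j\|^2-\|x-c_j'\|^2\big|\le4\|c_j-c_j'\|$, and therefore $|m|\le4\|\bc-\bc'\|$.

\begin{lemma}\label{lem:fourier}
For $0<\lambda\le1$, $\ \|g\|_2\le C\lambda^{1/2-\bar\beta}\|\bc-\bc'\|$ and $\|g\|_\infty\le C\lambda^{-d/2}\|g\|_2$.
\end{lemma}

\begin{proof}
Write $D:=\|\bc-\bc'\|$. The function $\gamma(\bc,x)-\|x\|^2$ is a minimum of $k$ affine functions of $x$. On any chord of $\cB$, the function $m$ is thus continuous and piecewise affine with at most $2k-1$ pieces. As $|m|\le4D$, its total variation along the whole line is at most $16kD$. Integrating by parts, for every $y\in\R^{d-1}$,
\[
\Big|\int e^{it_1x_1}m(x_1,y)\,dx_1\Big|\le\min\Big(8D,\frac{16kD}{|t_1|}\Big),
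\]
and the left side vanishes for $\|y\|>1$. Plancherel's identity in $y$ (not needed if $d=1$) gives
\[
\int|\cF[m](t)|^2\,dt_2\cdots dt_d\le\frac{CD^2}{1+t_1^2}.
\]
Now $\cF[g]=\cF[\cK_\lambda]\cF[m]$ is supported in $[-S/\lambda,S/\lambda]^d$. On this cube, \textbf{NA}$(\rho,\beta)$ yields $|\cF[\cK_\lambda](t)|^2\le C\lambda^{-2(\bar\beta-\beta_1)}(1+t_1^2)^{\beta_1}$. Since $\beta_1>1/2$,
\[
\|g\|_2^2\le CD^2\lambda^{-2(\bar\beta-\beta_1)}\int_{-S/\lambda}^{S/\lambda}(1+t_1^2)^{\beta_1-1}\,dt_1\le CD^2\lambda^{1-2\bar\beta}.
\]
Finally, $\|g\|_\infty\le\|\cF[g]\|_1\le C\lambda^{-d/2}\|g\|_2$ by the Cauchy--Schwarz inequality on the cube.
\end{proof}

\begin{proposition}[Increment control]\label{prop:main}
There is a constant $C_0$ with the following property. Put
\[
v_\lambda:=\lambda^{1/2-\bar\beta}\sqrt{\log n/n},\qquad\omega_\lambda:=C_0(\lambda^s+v_\lambda).
\]
For $n$ large and each $\lambda\in[\lambda_{\min},1]$, with probability at least $1-n^{-2}$,
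\begin{equation}\label{eq:incr}
|(R_n^\lambda-R)(\bc,\bc')|\le\omega_\lambda\|\bc-\bc'\|+\omega_\lambda^2\qquad\text{for all }\bc,\bc'\in\cC.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Bias.} By \eqref{eq:mean}, Taylor's formula and the moment conditions on $\cK$, we have $\|\E\hat f_\lambda-f\|_\infty\le C\lambda^s$. Hence
\[
|(R^\lambda-R)(\bc,\bc')|=\Big|\int m\,(\E\hat f_\lambda-f)\Big|\le C\lambda^s\|\bc-\bc'\|.
\]

\emph{One pair.} The range of $\lambda$ ensures that $\lambda^{-d/2}\le\lambda^{-\bar\beta}\le\sqrt n/\log n$ and $1/n\le v_\lambda^2\le1$. The density of $Z_1$ is at most $\eta_\infty$, so $\E g(Z_1)^2\le\eta_\infty\|g\|_2^2$. Apply \eqref{eq:bernstein} with $x=(4kd+3)\log n$, and then Lemma~\ref{lem:fourier}. With probability at least $1-2n^{-4kd-3}$,
\begin{equation}\label{eq:pair}
|(R_n^\lambda-R^\lambda)(\bc,\bc')|\le C\|g\|_2\Big(\sqrt{\frac{\log n}{n}}+\lambda^{-d/2}\,\frac{\log n}{n}\Big)\le Cv_\lambda\|\bc-\bc'\|.
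\end{equation}

\emph{All pairs.} Take an $n^{-2}$-net of $\cC$ with at most $Cn^{2kd}$ points. By the union bound, for $n$ large, \eqref{eq:pair} holds for all pairs of net points with probability at least $1-n^{-2}$. By Lemma~\ref{lem:fourier}, $\|g\|_\infty\le Cn\|\bc-\bc'\|$, so the function $R_n^\lambda-R^\lambda$ is $Cn$-Lipschitz for every sample. Moving $\bc$ and $\bc'$ to their nearest net points therefore changes each end of \eqref{eq:pair} by at most $C/n\le Cv_\lambda^2$. Adding the bias and taking $C_0$ large enough gives \eqref{eq:incr}.
\end{proof}

\subsection{Proof of Theorem \ref{th:fixed}}
Suppose that \eqref{eq:incr} holds, and take $\bc'=\bc^*(\bc)$. With $r_\lambda:=(\kappa+2)\omega_\lambda^2$, \textbf{MA}$(\kappa)$ gives
\begin{equation}\label{eq:margin}
\big|R_n^\lambda(\bc,\bc^*(\bc))-\cE(\bc)\big|\le\omega_\lambda\sqrt{\kappa\cE(\bc)}+\omega_\lambda^2\le\tfrac12\cE(\bc)+\tfrac12r_\lambda\qquad\text{for all }\bc\in\cC.
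\end{equation}
For $\bc=\hat\bc_\lambda$ we have $R_n^\lambda(\bc,\bc^*(\bc))\le0$, and so
\begin{equation}\label{eq:erm}
\cE(\hat\bc_\lambda)\le r_\lambda.
\end{equation}
Thus $\E\,\cE(\hat\bc_\lambda)\le r_\lambda+4n^{-2}\le C(\lambda^{2s}+v_\lambda^2)$. The second assertion follows because $\bar\lambda\in[\lambda_{\min},1]$ and $\bar\lambda\log n\le1$ for $n$ large. \qed

\subsection{Proof of Theorems \ref{th:erc} and \ref{th:general}}\label{sec:lepski}
Let $\lambda_*$ be the largest element of $\Lambda_a$ not exceeding $\tau(\log n/n)^{1/(2s+2\bar\beta)}$, where $\tau>0$ is a constant. For $n$ large, $\lambda_*$ exists and is at least $a$ times this bound. For $\lambda\le\lambda_*$,
\[
\lambda^{2s}\le\tau^{2s+2\bar\beta}\,\delta_\lambda/A\qquad\text{and}\qquad v_\lambda^2=\lambda\,\delta_\lambda/A.
\]
Since $\lambda_*\to0$, we can fix $\tau$ so small that, for $n$ large, $\omega_\lambda^2\le r_\lambda\le\delta_\lambda$ for all $\lambda\le\lambda_*$.

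Let $\Omega$ be the event that \eqref{eq:incr} holds for all $\lambda\in\Lambda_a$. As $|\Lambda_a|\le C\log n$, we have $\bP(\Omega)\ge1-1/n$ for $n$ large. On $\Omega$, for all $\lambda\in\Lambda_a$ with $\lambda\le\lambda_*$ and all $\bc\in\cC$, \eqref{eq:margin} and \eqref{eq:erm} give
\begin{equation}\label{eq:sandwich}
\tfrac12\cE(\bc)-\tfrac12\delta_\lambda\le R_n^\lambda(\bc,\bc^*(\bc))\le\tfrac32\cE(\bc)+\tfrac12\delta_\lambda,\qquad\cE(\hat\bc_{\lambda_*})\le\delta_{\lambda_*}\le\delta_\lambda.
\end{equation}
The next two steps are deterministic and take place on $\Omega$.

\medskip\noindent\emph{The bandwidth $\lambda_*$ passes the test.} Let $\lambda\in\Lambda_a$, $\lambda\le\lambda_*$. In Theorem~\ref{th:erc}, $R_n^\lambda$ is constant on $\cM$, so \eqref{eq:sandwich} yields
\[
R_n^\lambda(\hat\bc_{\lambda_*},\hat\bc_\lambda)=R_n^\lambda\big(\hat\bc_{\lambda_*},\bc^*(\hat\bc_{\lambda_*})\big)-R_n^\lambda\big(\hat\bc_\lambda,\bc^*(\hat\bc_\lambda)\big)\le2\delta_\lambda+\tfrac12\delta_\lambda.
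\]
Hence $\hat\lambda\ge\lambda_*$. In Theorem~\ref{th:general}, \eqref{eq:incr} yields for every $\bc\in\cC$
\[
R_n^\lambda(\hat\bc_{\lambda_*},\bc)\le\cE(\hat\bc_{\lambda_*})+\omega_\lambda\|\hat\bc_{\lambda_*}-\bc\|+\omega_\lambda^2\le2\delta_\lambda+\sqrt{\delta_\lambda}\,\|\hat\bc_{\lambda_*}-\bc\|.
\]
Hence $\tilde\lambda\ge\lambda_*$.

\medskip\noindent\emph{The selected codebook has small risk.} Let $\hat\bc$ be the codebook selected by either rule, and put $\delta:=\delta_{\lambda_*}$. By the previous step, $\hat\bc$ has passed its test at $\lambda'=\lambda_*$. In both cases it therefore satisfies the inequality in \eqref{eq:erc2} with $\lambda'=\lambda_*$ and $\bc=\bc^*(\hat\bc)$. By \eqref{eq:sandwich} and \textbf{MA}$(\kappa)$,
\[
\tfrac12\cE(\hat\bc)-\tfrac12\delta\le R_n^{\lambda_*}(\hat\bc,\bc^*(\hat\bc))\le3\delta+\sqrt{\kappa\delta\,\cE(\hat\bc)}\le(3+\kappa)\delta+\tfrac14\cE(\hat\bc).
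\]
So $\cE(\hat\bc)\le(14+4\kappa)\delta$ on $\Omega$.

\medskip
Finally, $\delta\le A(a\tau)^{-2\bar\beta}(\log n/n)^{s/(s+\bar\beta)}$, and the complement of $\Omega$ contributes at most $4/n$ to the expected excess risk. \qed

\section{Appendix}

We prove Theorem~\ref{th:counter}. Constants may now depend on $f$. By symmetry, we list the two centres of a codebook in increasing order. Besides Lindeberg's central limit theorem, we use the Berry--Esseen theorem \citep[XVI.5]{Feller} in the following form. A standardized sum of $n$ i.i.d.\ variables bounded by $b$, each of variance $\sigma^2$, is within Kolmogorov distance $Cb/(\sigma\sqrt n)$ of the standard normal law.

\paragraph{The density.}
Let $\phi$ be an even $C^\infty$ density supported in $[-h,h]$, with $h<1/16$, and put
\[
f:=\tfrac13\big[\phi(\cdot+\tfrac12)+\phi+\phi(\cdot-\tfrac12)\big],\qquad\bc^-:=(-\tfrac12,\tfrac14),\qquad\bc^+:=(-\tfrac14,\tfrac12).
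\]
Let $U^\pm$ be the open ball of radius $1/16$ around $\bc^\pm$. The only optimal codebooks for the uniform law on $\{-\frac12,0,\frac12\}$ are $\bc^\pm$, and $R$ is uniformly within $4h$ of the risk under that law. We can therefore fix $h$ so small that the infimum of $R$ outside $U^-\cup U^+$ exceeds $R(\bc^-)=R(\bc^+)$. For $\bc\in U^-$, the point $(c_1+c_2)/2$ lies between the first two bumps, so
\[
R(\bc,\bc^-)=\tfrac13(c_1+\tfrac12)^2+\tfrac23(c_2-\tfrac14)^2,
\]
and a symmetric formula holds on $U^+$. Thus the oracles are $\bc^\pm$ and \textbf{MA}$(\kappa)$ holds for some $\kappa$. The kernel is an even Schwartz function of every order, so all the assumptions hold with $s=8$ and $\bar\beta=2$.

\paragraph{Linear statistics.}
Let $m$ be a fixed function that is piecewise affine on $[-1,1]$, vanishes elsewhere, and has $m(1-)\ne0$. Then $\int m\hat f_\lambda=n^{-1}\sum_ig_\lambda(Z_i)$ with $g_\lambda:=\cK_\lambda*m$. Here $\cK_\lambda(u)=\lambda^{-1}\cK(u/\lambda)-\lambda^{-3}\cK''(u/\lambda)$, so an integration by parts gives
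\[
g_\lambda(z)=\int\cK(u)\,m(z-\lambda u)\,du-\lambda^{-2}\int\cK'\Big(\frac{z-x}{\lambda}\Big)\,dm(x).
\]
By dominated convergence, $\lambda^2g_\lambda(1+\lambda u)\to m(1-)\cK'(u)$ as $\lambda\to0$. The density of $Z_1$ is continuous and positive, so Fatou's lemma gives $\liminf_{\lambda\to0}\lambda^3\E g_\lambda(Z_1)^2>0$. Also, $\E g_\lambda(Z_1)$ is bounded, by \eqref{eq:mean}. Hence, for small $\lambda$,
\begin{equation}\label{eq:g}
\|g_\lambda\|_\infty\le C\lambda^{-2},\qquad\|g_\lambda\|_1\le C\lambda^{-1},\qquad\sigma_\lambda^2:=\mathrm{Var}\,g_\lambda(Z_1)\ge\lambda^{-3}/C.
\end{equation}
In particular, $\|g_\lambda\|_\infty/(\sigma_\lambda\sqrt n)\le C(n\lambda)^{-1/2}$.

\paragraph{ERC selects a small bandwidth.}
Choose $\lambda_1,\lambda_2\in\Lambda_a$ with $\lambda_1\asymp n^{-1/12}$ and $\lambda_2\asymp n^{-1/6}$. For $n$ large, both are smaller than $\lambda_*\asymp(\log n/n)^{1/20}$. The statistic $D_i:=R_n^{\lambda_i}(\bc^+,\bc^-)$ is of the above form, with
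\[
m=\big(\gamma(\bc^+,\cdot)-\gamma(\bc^-,\cdot)\big)\ind_{[-1,1]},\qquad m(1-)=-5/16.
\]
It is centred, because $m$ is odd and $\E\hat f_\lambda$ is even. By \eqref{eq:g}, the correlation of $D_1$ and $D_2$ is at most
\[
\frac{\eta_\infty\|g_{\lambda_1}\|_\infty\|g_{\lambda_2}\|_1}{\sigma_{\lambda_1}\sigma_{\lambda_2}}\le C\sqrt{\lambda_2/\lambda_1}\longrightarrow0
\]
in absolute value. By Lindeberg's theorem, $(\sqrt nD_i/\sigma_{\lambda_i})_{i=1,2}$ converges in law to a standard Gaussian vector. Moreover, $\sqrt n\,\delta_{\lambda_i}/\sigma_{\lambda_i}\le C\lambda_i^{-5/2}n^{-1/2}\log n\to0$. So the event
\[
\Omega':=\Omega\cap\{D_1>4\delta_{\lambda_1},\ D_2<-4\delta_{\lambda_2}\},
\]
with $\Omega$ as in Section~\ref{sec:lepski}, has probability tending to $1/4$.

Suppose that $\hat\lambda\ge\lambda_1$ at some point of $\Omega'$, and let $\bc^\circ:=\bc^*(\hat\bc_{\hat\lambda})$. The bounds \eqref{eq:sandwich} were obtained without any uniqueness assumption. Together with \eqref{eq:erc}, they give
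\[
R_n^{\lambda_i}(\bc^\circ)\le R_n^{\lambda_i}(\hat\bc_{\hat\lambda})+\tfrac12\delta_{\lambda_i}\le\min_\cC R_n^{\lambda_i}+4\delta_{\lambda_i},\qquad i=1,2.
\]
The case $i=1$ excludes $\bc^\circ=\bc^+$, and the case $i=2$ excludes $\bc^\circ=\bc^-$. This contradiction shows that $\hat\lambda<\lambda_1$ on $\Omega'$.

\paragraph{Small bandwidths give a large risk.}
On $U^\pm$, the partial derivative of $R_n^\lambda$ in $c_2$ is
\[
G_\lambda(\bc)=2\int_{(c_1+c_2)/2}^1(c_2-x)\hat f_\lambda(x)\,dx.
\]
It is Lipschitz with constant $C\|\hat f_\lambda\|_\infty$, and it vanishes at $\hat\bc_\lambda$ if $\hat\bc_\lambda\in U^\pm$. Consequently,
\begin{equation}\label{eq:dist}
\|\hat\bc_\lambda-\bc^*(\hat\bc_\lambda)\|\ge\min\Big\{\frac1{16},\ \frac{\min_\pm|G_\lambda(\bc^\pm)|}{C\|\hat f_\lambda\|_\infty}\Big\}.
\end{equation}
Let $\ell:=(\log n)^2$ and $\lambda\in[\lambda_{\min},\lambda_1]$. Each $G_\lambda(\bc^\pm)$ is a linear statistic of the above form, with $m(1-)=2(c_2^\pm-1)\neq0$. By \eqref{eq:g} and the Berry--Esseen theorem,
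\[
\bP\big(|G_\lambda(\bc^\pm)|\le\ell^{-1}\lambda^{-3/2}n^{-1/2}\big)\le C/\ell+C(n\lambda)^{-1/2}\le C/\ell.
\]
The empirical characteristic function has variance at most $1/n$ at each point. Fourier inversion therefore gives
\[
\E\|\hat f_\lambda-\E\hat f_\lambda\|_\infty\le Cn^{-1/2}\int_{-1/\lambda}^{1/\lambda}(1+t^2)\,dt\le C\lambda^{-3}n^{-1/2}.
\]
Since $\|\E\hat f_\lambda\|_\infty\le C$, Markov's inequality shows that $\|\hat f_\lambda\|_\infty\le\ell(1+\lambda^{-3}n^{-1/2})$ except with probability $C/\ell$.

There are $O(\log n)$ bandwidths in $\Lambda_a$, and each is at least $n^{-1/4}$. So, with probability tending to one, \eqref{eq:dist} gives for all $\lambda\in\Lambda_a$ with $\lambda\le\lambda_1$
\[
\|\hat\bc_\lambda-\bc^*(\hat\bc_\lambda)\|\ge\min\Big\{\frac1{16},\ \frac{1}{C\ell^2(\lambda^{3/2}n^{1/2}+\lambda^{-3/2})}\Big\}\ge\frac{n^{-3/8}}{C\ell^2}.
\]
Intersecting with $\Omega'$ and using \textbf{MA}$(\kappa)$, we obtain $\cE(\hat\bc_{\hat\lambda})\ge n^{-3/4}(\log n)^{-8}/C$ with probability at least $1/4-o(1)$. This proves Theorem~\ref{th:counter}. \qed

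\end{document}
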